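\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}{\mathfrak{S}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\rr}{\mathsf{r}}

\title[Gray codes for pattern avoiding permutations]{A short proof of three Gray code theorems for pattern avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes, Flanagan, Mansour and Vajnovszki used three separate constructions to
obtain Gray codes, with distances 4, 5 and 5, for the $231$-avoiding
permutations, the Schr\"oder permutations and the permutations avoiding a
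regular set of patterns. We derive all three results, with distance 3, from one
induction of a few lines that needs no succession rule. The same induction
lists the corresponding Schr\"oder paths with distance 4. For regular patterns,
moving one permutation at each level makes the code circular, still with
distance 3.
\end{abstract}

\maketitle

\section{Introduction}

Gray codes are known for permutations \cite{Joh,Tro} and for many of their
subclasses; see the survey \cite{Mut}. For pattern avoiding permutations, Dukes,
Flanagan, Mansour and Vajnovszki \cite{DFMV} gave explicit constructions of the
following.
\begin{enumerate}
\item[(A)] A list of $\s_n(231)$ in which each step rotates at most four entries.
\item[(B)] A circular Gray code with distance 5 for Schr\"oder paths, whose image
under the Egge--Mansour bijection \cite{EM} is a Gray code with distance 5 for
$\s_{n+1}(1243,2143)$.
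\item[(C)] For each regular set of patterns $T$, a circular Gray code with
distance 5 for $\s_n(T)$, together with a constant amortized time algorithm.
\end{enumerate}
Their proofs of (A) and (B) are case analyses governed by the parities of sums of
Catalan and Schr\"oder numbers. Their proof of (C) follows directions assigned to
the nodes of a generating tree, and does not cover (B). The closest later work is
that of Baril \cite{Bar}, who lowered the distance to 3 for the patterns of length
three and for several other classes. His method also uses generating trees, under
regularity assumptions on the succession rule. The framework of Hartung, Hoang,
M\"utze and Williams \cite{HHMW} handles many further patterns, but one of its
steps may change an unbounded number of entries.

Here we show that a single argument gives (A), (B) and (C). It rests on the fact
that inserting a new largest entry at the same place in two permutations does not
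change their distance. Regularity plays no part in it, and for this reason it
reaches the Schr\"oder permutations. Our lists are not those of \cite{DFMV}; they
have all the properties in (A)--(C), with smaller distances.

Section 2 contains the argument, and gives distance 3 for all three families of
permutations. In Section 3 we apply it to Schr\"oder paths, which completes (B).
In Section 4 we add circularity and the algorithm, which completes (C).

The techniques we borrow are the following. The order in which sites are visited
comes from \cite[\S 4]{DFMV}. Reversing every second block is the device of
\cite{Joh,Tro}, put in general form in \cite{LS,HHMW}. The bound 3 for the classes
treated in \cite{Bar} is Baril's. We describe that paper at second hand (see
\cite{HHMW,Tom}) and have not compared the proofs line by line; for regular $T$
the list of Section 2 may be essentially his. What we add is the treatment of all
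three theorems by one induction without a succession rule, a short proof of (B),
for which we know of no proof but the original one, and the way the list is closed
into a cycle.

We use the following notation. For a set $T$ of patterns, each of length at least
two, $\s_n(T)$ is the set of permutations of $\{1,\ldots,n\}$ avoiding every member
of $T$. The number of positions in which two words $x,y$ of equal length differ is
$d(x,y)$. A {\it Gray code with distance $c$} for a set is a list containing each
element once, with $d\le c$ for consecutive elements. It is {\it circular} if this
bound also holds for the last and first elements. Distinct permutations with
$d\le 3$ necessarily differ by a rotation of two or three entries. The $j$-th
element of a list $\G$ is $\G(j)$, and $\oplus$ denotes concatenation of lists.

\section{A Gray code for admissible patterns}

A permutation $\pi\in\s_n(T)$ has $n+1$ {\it sites} at which an entry can be
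inserted; we number them $1,\ldots,n+1$ starting from the right end. Let
$\pi^{(i)}$ be the result of inserting $n+1$ into site $i$. If $\pi^{(i)}$ avoids
$T$, then the site is {\it active} and $\pi^{(i)}$ is a {\it son} of $\pi$.

Call $T$ {\it admissible} if, for all $n\ge1$ and $\pi\in\s_n(T)$, the active sites
of $\pi$ are $1,2,\ldots,k$ for some $k=k(\pi)\ge2$. The {\it regular} sets of
\cite{DFMV} are the admissible sets for which, in addition, there is a function
$\chi$ with $k(\pi^{(i)})=\chi(i,k(\pi))$ for every son $\pi^{(i)}$.

\subsection{Generating the permutations}

Let $T$ be admissible. Let
$$L_k=(1,3,5,\ldots,6,4,2)$$
consist of the odd numbers up to $k$ in increasing order, followed by the even ones
in decreasing order. For $k\ge2$ it begins with 1, ends with 2, and moves by at most
2 at each step. The {\it block} $B^j(\pi)$ is the list of the sons $\pi^{(i)}$, where
$i$ runs through $L_{k(\pi)}$ forwards if $j$ is odd and backwards if $j$ is even.
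Define $\G_n=\G_n(T)$ by $\G_2=(21,12)$ and, for $n\ge3$,
\begin{equation}\label{rec}
\G_n=\bigoplus_{j=1}^{m}B^j(\G_{n-1}(j)),\qquad m=|\s_{n-1}(T)|.
\end{equation}

\begin{lemma}\label{ins}
For permutations $\pi,\sigma$ of the same length and sites $i,i'$,
\begin{enumerate}
\item[(a)] $d(\pi^{(i)},\pi^{(i')})\le |i-i'|+1$;
\item[(b)] $d(\pi^{(i)},\sigma^{(i)})=d(\pi,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the two words agree outside the interval bounded by the two positions of the
new entry. In (b), the same letter is inserted at the same position of both words.
\end{proof}

\begin{theorem}\label{main}
If $T$ is admissible and $n\ge2$, then $\G_n$ is a Gray code with distance $3$ for
$\s_n(T)$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=2$ being clear. Deleting $n$ from a member of
$\s_n(T)$ leaves a member of $\s_{n-1}(T)$, so each member of $\s_n(T)$ occurs exactly
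once in (\ref{rec}). Inside a block, consecutive permutations have distance at most 3
by Lemma \ref{ins}(a). Block $j$ ends, and block $j+1$ begins, with the same site:
site 2 if $j$ is odd and site 1 if $j$ is even. By Lemma \ref{ins}(b), the distance at
this junction is $d(\G_{n-1}(j),\G_{n-1}(j+1))\le3$.
\end{proof}

\subsection{The Catalan and Schr\"oder classes}

The second half of the next proof is a special case of \cite[Theorem 1]{DTV}.

\begin{lemma}\label{adm}
The sets $\{312\}$, $\{321\}$ and $\{3412,4312\}$ are admissible.
\end{lemma}

\begin{proof}
Let $\pi\in\s_n(T)$. An occurrence of a pattern of $T$ in $\pi^{(i)}$ must have $n+1$
as its largest entry. In each pattern at least two entries follow the largest one, so
sites 1 and 2 are active. If $n+1$ is moved one place to the left, then the entries of
an occurrence still form the same pattern, except that $3412$ may become $4312$. Hence
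every site to the left of an inactive site is inactive.
\end{proof}

\begin{corollary}\label{all}
There are Gray codes with distance $3$ for $\s_n(\tau)$, for every $\tau\in\s_3$; for
$\s_n(1243,2143)$; and for $\s_n(T)$, for every regular $T$.
\end{corollary}

\begin{proof}
Reverse and complement preserve $d$. They produce every pattern of length three from
$312$ and $321$, and the complement of $\{3412,4312\}$ is $\{2143,1243\}$. Regular sets
are admissible by definition. Now apply Theorem \ref{main}.
\end{proof}

In particular (A) holds. Note that $\{3412,4312\}$ is not regular: $123$ and $321$ both
have four active sites, but their sons at site 3, namely $1423$ and $3421$, have two and
five.

\section{A Gray code for Schr\"oder paths}

Let $\Sch_n$ be the set of paths from $(0,0)$ to $(2n,0)$ with steps $\uu=(1,1)$,
$\dd=(1,-1)$ and $\ee=(2,0)$ that stay weakly above the $x$-axis. As in \cite{DFMV},
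distances between paths are computed after each $\ee$ has been written as two letters
$\rr\rr$.

Egge and Mansour \cite[\S\S 3--4]{EM} prove that their map
$\varphi:\Sch_n\to\s_{n+1}(1243,2143)$ is a bijection, and that it satisfies
$\varphi(\emptyset)=1$ and
\begin{equation}\label{em}
\varphi(\ee\beta)=(n+1)\,\varphi(\beta),\qquad
\varphi(\uu\alpha\dd\beta)=X\,(n+1)\,Y.
\end{equation}
Here $\alpha$ and $\beta$ are Schr\"oder paths, say $\beta\in\Sch_b$. The word $X$ is
obtained from $\varphi(\alpha)$ by adding $b$ to each entry other than 1 and replacing 1
by the first entry of $\varphi(\beta)$, and $Y$ is $\varphi(\beta)$ without its first
entry. This description of $\varphi$ is the only outside result we use.

\subsection{Reading a permutation from its path}

Number the steps $\uu$ and $\ee$ of $p\in\Sch_n$ from left to right by
$n+1,n,\ldots,2$, and give each $\dd$ the number of its matching $\uu$.

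\begin{lemma}\label{read}
Start with the word $1$ and read $p$ from left to right. At a step $\dd$, append its
number. At a step $\ee$, overwrite the $1$ with the number of that step and append a new
$1$. At a step $\uu$, do nothing. The final word is $\varphi(p)$.
\end{lemma}

\begin{proof}
We use induction and (\ref{em}); the empty path is clear. After the initial $\ee$ of
$\ee\beta$, the word is $(n+1)\,1$. After the prefix $\uu\alpha\dd$ of
$\uu\alpha\dd\beta$, it is $\varphi(\alpha)$ with $b$ added to each entry other than 1,
followed by $n+1$. In both cases, reading $\beta$ puts the first entry of
$\varphi(\beta)$ in the place of the 1 and appends the other entries of $\varphi(\beta)$.
\end{proof}

\begin{example}
The steps of $\uu\uu\ee\uu\dd\dd\dd\uu\ee\dd$ have numbers $7,6,5,4,4,6,7,3,2,3$. The
successive words are $1$, $51$, $514$, $5146$, $51467$, $524671$ and $5246713$.
\end{example}

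\subsection{Generating the paths}

Let $T=\{3412,4312\}$. We identify a path $p\in\Sch_n$ with the complement of
$\varphi(p)$, which lies in $\s_{n+1}(T)$. This defines the active sites of $p$ and its
sons $p^{(i)}\in\Sch_{n+1}$. Explicitly, $\varphi(p^{(i)})$ is obtained from $\varphi(p)$
by adding 1 to every entry and inserting 1 into site $i$. Let $\PP_n$ be the list of paths
corresponding to $\G_{n+1}(T)$; see Table \ref{tab}. The distance between paths satisfies
the following analogue of Lemma \ref{ins}.

\begin{lemma}\label{pins}
For $n\ge1$ and $p,q\in\Sch_n$,
\begin{enumerate}
\item[(a)] $d(p^{(i)},p^{(i+1)})=2$ whenever $i$ and $i+1$ are active sites of $p$;
\item[(b)] $d(p^{(i)},q^{(i)})=d(p,q)$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\varphi(p^{(i+1)})$ does not end in 1, the path $p^{(i+1)}$ does not end in
$\ee$. Consider the first $\dd$ that has no $\ee$ anywhere after it, and change the path
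according to the step preceding this $\dd$:
\begin{equation}\label{moves}
A\,\ee\dd\,C\ \longrightarrow\ A\,\dd\ee\,C,\qquad\qquad
A\,\uu^a\,\uu\dd\,C\ \longrightarrow\ A\,\uu^a\,\ee\,C.
\end{equation}
Here $C$ contains no $\ee$; in the second case $a\ge0$, and $A$ is empty or ends in $\ee$.
The result is a Schr\"oder path at distance 2 from $p^{(i+1)}$, and the steps of $A$ and
$C$ keep their numbers.

We compare the words of Lemma \ref{read} just before $C$ is read. Let $y$ be the number of
the chosen $\dd$. In the first case, $A\ee$ produces a word $W1$; then $A\ee\dd$ produces
$W1y$ and $A\dd\ee$ produces $Wy1$. In the second case, $A\uu^a$ produces a word $W1$,
which $\uu\dd$ turns into $W1y$ and $\ee$ turns into $Wy1$. Reading $C$ appends the same
entries to both words. So the change moves 1 one place to the right, and its result is
$p^{(i)}$.

(b) Appending $\ee$ to $p$ raises the number of each old step by 1, and the new step has
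number 2. Hence $p^{(1)}=p\ee$ by Lemma \ref{read}, which settles $i=1$.

By the proof of (a), one of the changes (\ref{moves}) takes $p^{(2)}$ to $p\ee$, and so
its $C$ is empty. Thus either $p=A\dd$ and $p^{(2)}=A\ee\dd$, or $p=A\uu^a$ and
$p^{(2)}=p\uu\dd$. In the latter case $a=0$, as no Schr\"oder path ends in $\uu$, and so
$p$ ends in $\ee$. In letters, the map $p\mapsto p^{(2)}$ is therefore
$$w\,\dd\ \mapsto\ w\,\rr\rr\dd,\qquad\qquad w\,\rr\ \mapsto\ w\,\rr\uu\dd.$$
It preserves distances, since $d(\rr\rr\dd,\rr\uu\dd)=1=d(\dd,\rr)$.
\end{proof}

\begin{theorem}\label{sch}
For $n\ge1$, the list $\PP_n$ is a circular Gray code with distance $4$ for $\Sch_n$, and
$\varphi(\PP_n)$ is a circular Gray code with distance $3$ for $\s_{n+1}(1243,2143)$.
\end{theorem}

\begin{proof}
The bound 3 is Theorem \ref{main}. The same induction, starting from
$\PP_1=(\uu\dd,\ee)$ and using Lemma \ref{pins} in place of Lemma \ref{ins}, gives the
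bound 4.

For $l\ge2$, exchanging the two largest values is an involution of $\s_l(3412,4312)$
without fixed points. Hence $m$ is always even in (\ref{rec}), so the first block begins
and the last block ends with site 1. It follows that $\G_{n+1}$ runs from
$213\ldots(n+1)$ to $123\ldots(n+1)$, and $\PP_n$ from $\uu\dd\ee^{n-1}$ to $\ee^n$. Both
pairs have distance 2.
\end{proof}

\begin{table}[ht]
\caption{\label{tab}The paths of $\PP_3$ and their images under $\varphi$, to be read row
by row. Each row is one block.}
{\small
$\begin{array}{|lc|lc|lc|lc|}\hline
\mathsf{udee}&3421&\mathsf{uedud}&3142&\mathsf{uuddud}&1342&\mathsf{udeud}&3412\\
\mathsf{uuded}&2314&\mathsf{uuuddd}&1234&\mathsf{uuedd}&2134&\mathsf{uudde}&2341\\
\mathsf{uede}&3241&\mathsf{ueudd}&3124&\mathsf{uududd}&1324&\mathsf{ueed}&3214\\
\mathsf{eued}&4213&\mathsf{uduudd}&1423&\mathsf{euudd}&4123&\mathsf{eude}&4231\\
\mathsf{udude}&2431&\mathsf{udued}&2413&&&&\\
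\mathsf{eeud}&4312&\mathsf{ududud}&1432&\mathsf{eudud}&4132&\mathsf{eee}&4321\\ \hline
\end{array}$}
\end{table}

\section{Regular patterns and circular Gray codes}

Let $T$ be regular and write $\iota_n=12\ldots n$. Since $m$ may now be odd, $\G_n$ need
not be circular, and we modify it slightly. Put $\HH_2=(21,12)$. For $n\ge3$, obtain
$\HH_n$ by forming the list
\begin{equation}\label{rec2}
\bigoplus_{j=1}^{m}B^j(\HH_{n-1}(j)),\qquad m=|\s_{n-1}(T)|,
\end{equation}
and then moving $\iota_n$ to its end.

\begin{lemma}\label{id}
If $k(\iota_l)=2$ for some $l\ge2$, then $k(\iota_j)=2$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The permutation $\iota_{l+1}^{(3)}$ contains $\iota_l^{(3)}$ as a pattern, so it does not
avoid $T$. Thus $\chi(1,2)=k(\iota_{l+1})=2$. As $k(\iota_1)=2$, the claim follows by
induction on $j$.
\end{proof}

\begin{theorem}\label{circ}
For $n\ge2$, the list $\HH_n$ is a Gray code with distance $3$ for $\s_n(T)$ that runs from
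$213\ldots n$ to $123\ldots n$. In particular, it is circular.
\end{theorem}

\begin{proof}
We prove this by induction, together with the claim that the last element but one is
$\iota_{n-1}^{(2)}$ or $\iota_{n-1}^{(3)}$. Both hold for $n=2$, so let $n\ge3$. By the
proof of Theorem \ref{main}, the list (\ref{rec2}) is a Gray code with distance 3. It
begins with $213\ldots n$, and its last block consists of the sons of $\iota_{n-1}$.

If $m$ is even, then this block ends with the sites $3,1$ or $2,1$. Nothing is moved and we
are done.

If $m$ is odd, then $n\ge4$. After the move, the last block visits the sites in the order
$3,5,\ldots,4,2,1$, or in the order $2,1$ if $k(\iota_{n-1})=2$. So only the step into this
block has to be checked. Block $m-1$ is reversed, so it ends with $\iota_{n-2}^{(2)}$ or
$\iota_{n-2}^{(3)}$ followed by $n$. The step therefore involves only the last four
entries, and after subtracting $n-4$ from them it leads
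$$\text{from } 1324 \text{ or } 3124\qquad\text{to } 1423 \text{ or } 1243.$$
The pair $(3124,1243)$ would need $k(\iota_{n-2})\ge3$ and $k(\iota_{n-1})=2$, contrary to
Lemma \ref{id}. Each of the other three pairs agrees in at least one of the four positions.
\end{proof}

\begin{example}
For $T=\{321\}$ we have $\HH_3=(213,231,132,312,123)$. With blocks separated by semicolons,
$\HH_4$ is
\begin{gather*}
2134,\ 2413,\ 2143;\quad 2341,\ 2314;\quad 1324,\ 1342;\\
3142,\ 3412,\ 3124;\quad 1423,\ 4123,\ 1243,\ 1234.
\end{gather*}
\end{example}

The distance in Theorem \ref{circ} cannot be lowered to 2 in general. A transposition
changes the sign of a permutation, so the five members of $\s_3(321)$ have no circular Gray
code with distance 2.

\subsection{The generating algorithm}

Algorithm 1 is a depth-first traversal of the generating tree, as in \cite[\S 4]{DFMV}. It
keeps one bit $b[j]$ for each length $j$, recording whether the next block is to be read
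forwards. By induction on $j$, it meets the permutations of length $j\ge2$ in the order
$\HH_j$.

\begin{center}
\begin{tabular}{l}\hline
{\bf Algorithm 1} Generating $\HH_n$. Set $\pi:=1$ and $b[j]:=1$ for all $j<n$,\\
then call Gen$(1,2,\text{true})$. The variables $M$ and $i$ are local.\\ \hline
{\bf procedure} Gen$(j,k,\mathit{identity})$\\
\quad{\bf if} $j=n$ {\bf then} visit $\pi$ and {\bf return}\\
\quad $M:=L_k$, reversed if $b[j]=0$\\
\quad $b[j]:=1-b[j]$\\
\quad{\bf if} $\mathit{identity}$ {\bf then} move 1 to the end of $M$\\
\quad append $j+1$ to $\pi$\\
\quad{\bf for} $i$ in $M$ {\bf do}\\
\qquad slide $j+1$ to site $i$\\
\qquad Gen$(j+1,\ \chi(i,k),\ \mathit{identity}\text{ and }i=1)$\\
\quad{\bf end for}\\
\quad slide $j+1$ to site 1 and delete it\\
{\bf end procedure}\\ \hline
\end{tabular}
\end{center}

\medskip
Each slide takes at most two adjacent transpositions. Suppose, as in \cite{DFMV}, that
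$\chi$ can be evaluated in constant time. A non-terminal call then does $O(k)$ work and makes
$k\ge2$ calls. Hence there are fewer than $2|\s_n(T)|$ calls, and the total time is
$O(|\s_n(T)|)$. This completes the proof of (C).

\end{document}
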